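# Monotone Stable Voting and the Limits of Splitting Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Stable Voting rests on the principle that a winner should not be unseated by the entry of an opponent whom it beats head-to-head, unless another alternative has a similar claim to win. The method is not monotonic: moving the winner up on some ballots can make it lose. We ask whether this defect is the price of stability. For refinements of Split Cycle it is: no such refinement is both stable and monotonic, already with 7 alternatives. Outside Split Cycle, the two requirements can be reconciled. We construct an anonymous, neutral, monotonic method that has a unique winner whenever no margins are tied and that protects winners against the entry of any *set* of opponents whom they beat. A claim yields only to another claimant who beats its holder head-to-head. These results hold for every number of alternatives. When no margins are tied, the method also satisfies Holliday and Pacuit's original one-opponent axiom for up to 9 alternatives.

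## 1 Introduction

A voting method suffers from spoilers when its outcome turns on the presence of losing alternatives. Suppose that $a$ would win without $b$, and a majority prefers $a$ to $b$. Then $a$ has a *claim* to win with $b$ present. The axiom of *stability for winners* says that all such claims must be honored. It is satisfied by Split Cycle (Holliday and Pacuit 2023a), which discards the weakest victory in each majority cycle and selects the alternatives left undefeated.

Claims can conflict. Consider the margins in Table 1, and suppose that a three-alternative cycle is won by the alternative with the smallest loss. Then $a$ wins without $b$, whom $a$ beats, and $b$ wins without $c$, whom $b$ beats.

| $a\to b$ | $d\to a$ | $b\to d$ | $c\to d$ | $a\to c$ | $b\to c$ |
|---|---|---|---|---|---|
| 2 | 4 | 6 | 8 | 10 | 12 |

*Table 1: An election in which both $a$ and $b$ have claims.*

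Such conflicts are unavoidable. No anonymous and neutral method satisfies stability for winners while selecting a unique winner whenever no margins are tied (Holliday et al. 2024). Holliday and Pacuit (2023b) therefore proposed *stability for winners with tiebreaking*: if anyone has a claim, the winner must be a claimant. Their Stable Voting (SV) and Simple Stable Voting (SSV) methods favor the claim with the largest margin, so both elect $b$ in Table 1. SV refines Split Cycle by design. SSV does so for up to 6 alternatives, but not beyond, when no margins are tied (Holliday et al. 2025). Winner determination is PSPACE-complete for both (Dickey, Psomas, and Terzoglou 2026).

SV violates monotonicity (Holliday and Pacuit 2023b). Ranked Pairs (Tideman 1987) and Beat Path (Schulze 2011) are monotonic, but they violate stability even with tiebreaking (Holliday and Pacuit 2023b). This raises a basic question about the whole approach.

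**Question.** Can an anonymous and neutral voting method be decisive, stable, and monotonic at once? Can it also refine Split Cycle?

We answer the second part negatively, with no symmetry or decisiveness assumptions (Section 5). For the first part, we allow spoilers to come in groups: an alternative has a claim if it wins after the deletion of one *or more* opponents, each of whom it beats. When no margins are tied, our method, **Monotone Stable Voting** (MSV), has the following recursive description:

- if some alternatives have claims, elect the claimant who beats every other claimant head-to-head;
- otherwise, elect the alternative with the most head-to-head wins, breaking ties in favor of the smallest loss.

In Table 1, MSV elects $a$. It is not evident that the first clause makes sense, since the claimants might form a majority cycle. We prove that they never do, and that MSV is monotonic (Section 3).

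Without tiebreaking, stability against one opponent and stability against groups are equivalent. With tiebreaking, the group version recognizes more claims, both as grounds for protection and as grounds for winning. Our general possibility theorem concerns the group version. We prove the original version for MSV up to 9 alternatives (Section 4). Whether any anonymous, neutral, decisive, monotonic method satisfies the original version for all numbers of alternatives remains open.

MSV borrows from earlier work. The recursion through claims comes from Stable Voting, and the second clause is the rule studied by Holliday (2025). Horan and Sprumont (2022) obtain decisiveness, expansion consistency, and a form of positive responsiveness by using an external ordering of the alternatives, which sacrifices neutrality. A related idea from the election-methods mailing list, Definite Majority Choice, uses approval ballots to elect the least approved alternative that beats all more approved ones. MSV likewise favors a lower-scoring alternative that beats its higher-scoring rivals, but it needs only the ordering of the margins.

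## 2 Preliminaries

A *profile* $\mathbf P$ assigns to each of finitely many voters a linear order of a nonempty finite set $X$ of alternatives. The *margin* $m(x,y)$ is the number of voters ranking $x$ above $y$ minus the number ranking $y$ above $x$. We say that $x$ *beats* $y$, written $x\to y$, if $m(x,y)>0$. A profile is *uniquely weighted* if no two ordered pairs of distinct alternatives have the same margin. In that case, of any two alternatives, one beats the other.

A *voting method* $G$ assigns to each profile a nonempty set $G(\mathbf P)\subseteq X$ of winners. When $\mathbf P$ is fixed and $Y\subseteq X$, we write $G(Y)$ for the winners in the restriction of $\mathbf P$ to $Y$. We write $Y-b$ for $Y\setminus\{b\}$.

A profile $\mathbf P'$ *lifts* $x$ if it is obtained from $\mathbf P$ by moving $x$ up on some ballots, leaving the order of the other alternatives unchanged. Primes mark quantities computed in $\mathbf P'$. Thus $m'(x,y)\ge m(x,y)$ for all $y$, and margins not involving $x$ are unchanged.

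**Definition 1.** A voting method $G$ is:

1. *anonymous* and *neutral* if it is invariant under renaming voters and commutes with renaming alternatives, respectively;
2. *quasi-resolute* if it has exactly one winner in every uniquely weighted profile;
3. *monotonic* if $x\in G(\mathbf P)$ implies $x\in G(\mathbf P')$ whenever $\mathbf P'$ lifts $x$;
4. *weakly positively responsive* (Holliday and Pacuit 2024) if $x\in G(\mathbf P)$ implies $G(\mathbf P')=\{x\}$ whenever $\mathbf P'$ results from one voter moving $x$ from last place to first place.

**Definition 2.** An alternative $x$ has a *claim* for $G$ in $\mathbf P$ if $x\in G(X\setminus D)$ for some nonempty set $D$ of alternatives that $x$ beats. The claim is *simple* if $D$ can be taken to be a singleton.

**Definition 3.** A voting method satisfies:

1. *stability for winners* if every alternative with a simple claim wins;
2. *simple stability with tiebreaking* if, whenever some alternative has a simple claim, every winner has a simple claim;
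3. *group stability with tiebreaking* if, whenever some alternative has a claim, every winner has a claim.

Condition 2 is Holliday and Pacuit's (2023b) stability for winners with tiebreaking. Condition 1 is unchanged if "simple" is dropped, since the members of $D$ can be restored one at a time.

**Definition 4.** The *majority graph* has an edge of weight $m(x,y)$ from $x$ to $y$ whenever $x\to y$. An edge is a *defeat* if there is no directed cycle in which it has minimum weight. The *Split Cycle winners* are the alternatives with no incoming defeat. A method *refines Split Cycle* if all its winners are always Split Cycle winners.

## 3 A Monotonic Stable Method

Our first main result is the following.

**Theorem 5.** There is a voting method, MSV, defined for all numbers of voters and alternatives, that is anonymous, neutral, quasi-resolute, monotonic, and weakly positively responsive, and that satisfies group stability with tiebreaking. Moreover, in a uniquely weighted profile, if $a$ has a claim but $c\neq a$ wins, then $c$ beats $a$, and $c$ has a claim witnessed by a set $D$ containing $a$.

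We define MSV on all profiles, including those with tied margins. The definition uses only comparisons between margins, so anonymity and neutrality will be immediate. The remaining assertions are Propositions 12, 13, 15, and 16.

### 3.1 Scores

**Definition 6.** For $x\in Y\subseteq X$, let $N(x,Y)$ be the set of alternatives in $Y-x$ that $x$ does not beat. The *score* of $x$ in $Y$ is
$$s(x,Y)=\Big(|N(x,Y)|,\ \min_{y\in N(x,Y)}m(y,x)\Big),$$
with $s(x,Y)=(0,0)$ if $N(x,Y)$ is empty. Scores are compared lexicographically, and lower scores are better. The *leaders* of $Y$ are its members of minimum score in $Y$.

**Lemma 7.**

1. If $x\in Z\subseteq Y$, then $s(x,Z)\le s(x,Y)$, with equality iff $x$ beats every member of $Y\setminus Z$.
2. If $\mathbf P'$ lifts $x\in Y$, then $s'(x,Y)\le s(x,Y)$, and $s'(y,Y)\ge s(y,Y)$ for all $y\in Y-x$. The first inequality is strict if $N(x,Y)\ne\varnothing$ and all of $x$'s margins against other alternatives strictly increase.
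3. In a uniquely weighted profile, distinct members of $Y$ have distinct scores in $Y$.

*Proof.* For part 1, we have $N(x,Z)\subseteq N(x,Y)$. If the inclusion is proper, the first coordinate drops. Otherwise the two scores coincide.

For part 2, either $N(x,Y)$ shrinks, or it stays the same while the margins against $x$ weakly decrease (strictly, under the extra hypothesis). Likewise, either $N(y,Y)$ grows, or it stays the same while the margins against $y$ weakly increase.

For part 3, at most one alternative has no losses, and the smallest losses of two different alternatives occur in different matches. ∎

### 3.2 Finalists and Winners

We first keep all claimants and only afterwards break the tie among them.

**Definition 8.** Set $\Phi(\varnothing)=\varnothing$. For nonempty $Y\subseteq X$, define recursively
$$C(Y)=\{x\in Y \mid x\to b \text{ and } x\in\Phi(Y-b)\text{ for some } b\in Y\}.$$
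Call $Y$ *basic* if $C(Y)=\varnothing$. The set $\Phi(Y)$ of *finalists* is the set of leaders of $Y$ if $Y$ is basic, and it is $C(Y)$ otherwise. Finally,
$$\mathrm{MSV}(Y)=\{x\in\Phi(Y)\mid \text{no member of }\Phi(Y-x)\text{ beats }x\}.$$

Singletons are basic, and $\Phi(Y)$ is nonempty for every nonempty $Y$. To analyze the recursion, we trace each finalist back to the basic set where it originates.

**Definition 9.** A set $Z\subseteq Y$ *supports* $x$ in $Y$ if $Z$ is basic, $x$ is a leader of $Z$, and $x$ beats every member of $Y\setminus Z$.

**Lemma 10.**

1. $x\in\Phi(Y)$ iff some set supports $x$ in $Y$.
2. $x\in C(Y)$ iff some proper subset of $Y$ supports $x$ in $Y$.
3. If $Y$ is basic, then $\mathrm{MSV}(Y)=\Phi(Y)$.

*Proof.* We prove the forward directions of parts 1 and 2 by induction on $|Y|$. If $Y$ is basic, then $Y$ supports each of its finalists. If $x\in C(Y)$, then $x\in\Phi(Y-b)$ for some $b$ that $x$ beats. A set supporting $x$ in $Y-b$ also supports $x$ in $Y$.

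Conversely, suppose $Z$ supports $x$ in $Y$. Then $x\in\Phi(Z)$. Add the members of $Y\setminus Z$ one at a time. At each resulting set $W$, Definition 8 gives $x\in C(W)=\Phi(W)$.

For part 3, a member of $\Phi(Y-x)$ that beats $x$ would belong to $C(Y)$. ∎

The next lemma is the key to both decisiveness and monotonicity.

**Lemma 11.** Suppose $Z$ supports $y$ in $Y$. If $x\in Z$ and $s(x,Y)\le s(y,Y)$, then $s(x,Y)=s(y,Y)$, and $Z$ also supports $x$ in $Y$.

*Proof.* By Lemma 7.1 and the fact that $y$ is a leader of $Z$,
$$s(x,Z)\le s(x,Y)\le s(y,Y)=s(y,Z)\le s(x,Z).$$
So equality holds throughout. Hence $x$ is a leader of $Z$, and by Lemma 7.1, $x$ beats every member of $Y\setminus Z$. ∎

In particular, an alternative scoring strictly better than a finalist $y$ lies outside every set supporting $y$, so $y$ beats it. This is why claimants cannot form a cycle when scores are distinct.

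**Proposition 12.** Let $Y\subseteq X$ be nonempty.

1. A finalist $x$ belongs to $\mathrm{MSV}(Y)$ iff $x$ belongs to every set that supports some alternative in $Y$.
2. $\mathrm{MSV}(Y)$ is nonempty, and its members have maximum score in $Y$ among the finalists.
3. In a uniquely weighted profile, $\mathrm{MSV}(Y)$ has exactly one member $c$. A set supporting $c$ contains no other finalist, so $c$ beats every other finalist.

*Proof.* By Lemma 10.1, $y$ belongs to $\Phi(Y-x)$ and beats $x$ iff some set omitting $x$ supports $y$ in $Y$. This proves part 1.

Let $\sigma$ be the maximum score of a finalist. Call $A$ a *block* if $A=Z\cap\Phi(Y)$ for some $Z$ supporting a finalist of score $\sigma$. By Lemma 11, every member of a block has score $\sigma$ and is supported by the corresponding $Z$. It therefore beats every finalist outside the block. By part 1, $\mathrm{MSV}(Y)$ is contained in every block.

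Take a block $A$ of minimum size and $x\in A$. Suppose some set $Z_1$ omitting $x$ supports an alternative $y$. Then $y$ is a finalist that beats $x$, so $y\in A$. Thus $y$ has score $\sigma$, and $A_1=Z_1\cap\Phi(Y)$ is a block. Every member of $A_1$ beats $x$, so $A_1\subseteq A-x$. This contradicts minimality. Hence $\mathrm{MSV}(Y)=A$, which proves part 2.

In a uniquely weighted profile, blocks are singletons by Lemma 7.3. This proves part 3. ∎

### 3.3 Stability

**Proposition 13.** The alternatives with claims for MSV are exactly the members of $C(X)$. Consequently, MSV satisfies group stability with tiebreaking and the last assertion of Theorem 5.

*Proof.* Suppose $x\in\mathrm{MSV}(X\setminus D)$, where $D\neq\varnothing$ and $x$ beats every member of $D$. A set supporting $x$ in $X\setminus D$ also supports $x$ in $X$. So $x\in C(X)$ by Lemma 10.2.

Conversely, if $x\in C(X)$, then some proper subset $Z$ supports $x$ in $X$. By Lemma 10.3, $x\in\mathrm{MSV}(Z)$, so $D=X\setminus Z$ witnesses a claim.

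If $C(X)$ is nonempty, then $\mathrm{MSV}(X)\subseteq\Phi(X)=C(X)$. This is group stability with tiebreaking.

Finally, suppose the profile is uniquely weighted, $a$ has a claim, and $c\ne a$ wins. By Proposition 12.3, a set $Z$ supporting $c$ omits $a$. Then $D=X\setminus Z$ witnesses a claim of $c$ and contains $a$. ∎

Propositions 12 and 13 justify the description of MSV given in Section 1.

### 3.4 Monotonicity

**Lemma 14.** The method $\Phi$ is monotonic.

*Proof.* We use induction on $|X|$. Let $x\in\Phi(X)$, and let $\mathbf P'$ lift $x$.

*Case 1: $X$ is not basic in $\mathbf P$.* Then $x\in\Phi(X-b)$ for some $b$ that $x$ beats. By the inductive hypothesis, $x\in\Phi'(X-b)$. Since $x$ still beats $b$, we have $x\in\Phi'(X)$.

*Case 2: $X$ is basic in $\mathbf P$.* Then $x$ is a leader of $X$ in $\mathbf P$, and hence in $\mathbf P'$ by Lemma 7.2. Take any $y\in\Phi'(X)$ and a set $Z$ supporting $y$ in $X$ with respect to $\mathbf P'$.

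Suppose $x\notin Z$. Then $\mathbf P$ and $\mathbf P'$ agree on $Z$. Also $y\ne x$, so $y$ beats in $\mathbf P$ everything that it beats in $\mathbf P'$. Hence the proper subset $Z$ supports $y$ in $X$ with respect to $\mathbf P$. By Lemma 10.2, this contradicts the case assumption.

So $x\in Z$. Since $s'(x,X)\le s'(y,X)$, Lemma 11 shows that $Z$ supports $x$ with respect to $\mathbf P'$. Thus $x\in\Phi'(X)$. ∎

**Proposition 15.** MSV is monotonic.

*Proof.* Let $x\in\mathrm{MSV}(\mathbf P)$, and let $\mathbf P'$ lift $x$. By Lemma 14, $x$ remains a finalist. The two profiles agree on $X-x$, so $\Phi'(X-x)=\Phi(X-x)$. No member of this set beats $x$ in $\mathbf P$, so none does in $\mathbf P'$. ∎

**Proposition 16.** MSV is weakly positively responsive.

*Proof.* Let $x\in\mathrm{MSV}(\mathbf P)$, and let $\mathbf P'$ lift $x$ so that all of $x$'s margins strictly increase. By Proposition 15, $x$ wins in $\mathbf P'$. Suppose $y\neq x$ also wins.

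By Proposition 12.2, $s'(y,X)=s'(x,X)$. The set $N(x,X)$ is nonempty, since otherwise $x$ would beat everyone in $\mathbf P'$ and the two scores would differ. Lemma 7.2 now gives
$$s(y,X)\le s'(y,X)=s'(x,X)<s(x,X).$$
By Lemma 11, a set supporting $x$ with respect to $\mathbf P$ omits $y$. Hence $x\to y$ and $x\in\Phi(X-y)$. By Lemma 14, $x\in\Phi'(X-y)$. Since $x$ still beats $y$, Definition 8 excludes $y$ from $\mathrm{MSV}(\mathbf P')$, a contradiction. ∎

This completes the proof of Theorem 5. Note that $\Phi$ itself, which may have several winners, is a monotonic method satisfying all three conditions of Definition 3 for every number of alternatives.

## 4 Simple Stability for $\le 9$ Alternatives

We now return to the original one-opponent axiom.

**Theorem 17.** In every uniquely weighted profile with at most 9 alternatives, if some alternative has a simple claim for MSV, then the MSV winner has a simple claim.

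*Proof.* Suppose $a$ has a simple claim, while the winner $c$ has none. We show that $|X|\ge10$.

By Propositions 12 and 13, $a$ is a finalist and $s(a,X)<s(c,X)$. Fix a set $Z$ supporting $c$ in $X$, and put $D=X\setminus Z$. Then $a\in D$.

For each $r\in D$, the set $Z$ supports $c$ in $X-r$, so $c$ is a finalist there. But $c$ does not win in $X-r$, since it beats $r$ and has no simple claim. Let $e_r$ be the winner in $X-r$, and let $Z_r$ support $e_r$ in $X-r$. We establish three facts.

**(i) We have $e_r\to c$, $e_r\in Z$, $s(e_r,Z_r)>s(c,X)$, and $a,c\notin Z_r$.** By Proposition 12, $e_r$ beats $c$, so $e_r\in Z$. The same proposition and Lemma 7 give
$$s(e_r,Z_r)=s(e_r,X-r)>s(c,X-r)=s(c,X).$$
Each of $a$ and $c$ has score at most $s(c,X)$ in every set containing it. Since $e_r$ leads $Z_r$, neither belongs to $Z_r$.

**(ii) We have $r\to e_r$.** Otherwise $Z_r$ would support $e_r$ in $X$. Then $e_r$ would be a finalist of $X$ that beats the winner, contrary to Proposition 12.3.

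**(iii) The set $Z_r$ meets $D$.** Otherwise $Z_r\subseteq Z-c$ would support $e_r$ in $Z$, although $Z$ is basic.

By (iii), choose $r\in Z_a\cap D$ and then $t\in Z_r\cap D$. Since $a\notin Z_a$ and $a,r\notin Z_r$, the alternatives $a,r,t$ are distinct. By (i), both $e_r$ and $e_t$ beat $a$. By (ii), $a$ beats $e_a$. Hence $e_a\notin\{e_r,e_t\}$.

We claim that $e_r$ has at least three losses in $X-r$.

*Case 1: $e_r\ne e_t$.* Then $c$ loses to the three alternatives $e_a,e_r,e_t$. By the score inequality in (i), $e_r$ has at least three losses too.

*Case 2: $e_r=e_t$.* The leader $c$ of $Z$ loses to $e_a$ and $e_r$, both in $Z$. So $e_r$ has at least two losses in $Z$. By (ii), it also loses to $t\in D-r$.

All losses of $e_r$ in $X-r$ lie in $Z_r$, and $e_r$ leads $Z_r$. Thus every member of $Z_r$ has at least three losses in $Z_r$. It follows that $\binom{|Z_r|}{2}\ge3|Z_r|$, so $|Z_r|\ge7$. Since $Z_r$ omits $a$, $c$, and $r$, we obtain $|X|\ge10$. ∎

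The proof also shows that the conclusion holds for any number of alternatives when the winner has at most one loss.

## 5 Refinements of Split Cycle

Could MSV be modified to select only Split Cycle winners, or SV be modified to become monotonic while still doing so? Both are impossible. Consider the following condition, which is implied by each of the two tiebreaking axioms in Definition 3:

> **(W)** Whenever some alternative has a simple claim, every winner has a claim.

**Theorem 18.** No refinement of Split Cycle is monotonic and satisfies (W). This remains true if all requirements are imposed only on uniquely weighted profiles with at most 7 alternatives.

*Proof.* Let $X=\{x,y,b,c,q,u,v\}$. The ten *heavy* edges are given in Table 2.

| Edge | Weight | Edge | Weight |
|---|---|---|---|
| $x\to b$ | 42 | $y\to c$ | 44 |
| $b\to q$ | 38 | $c\to q$ | 40 |
| $q\to x$ | 34 | $q\to y$ | 36 |
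| $b\to v$ | 30 | $c\to u$ | 32 |
| $u\to x$ | 24 | $v\to y$ | 26 |

*Table 2: The heavy edges of $\mathbf P$.*

The other eleven edges are *light* and receive the weights $2,4,\dots,22$ in any order. Five of them are
$$x\to y,\qquad x\to c,\qquad y\to b,\qquad v\to x,\qquad u\to y.$$
The remaining six are oriented arbitrarily.

Every skew-symmetric matrix of even integers is the margin matrix of a profile (Debord 1987). Take a profile with the margins above. Add 25 ballots with $v$ immediately above $x$, 25 ballots with $u$ immediately above $y$, and the reverses of these 50 ballots. This changes no margin. Call the result $\mathbf P$.

Swapping an adjacent pair on one ballot changes just that pair's margin, by 2. Hence there are profiles

- $\mathbf P^x$, lifting $x$, in which $v\to x$ is replaced by $x\to v$ with weight 28;
- $\mathbf P^y$, lifting $y$, in which $u\to y$ is replaced by $y\to u$ with weight 28.

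In each, all other margins are as in $\mathbf P$. All three profiles are uniquely weighted.

Let $G$ refine Split Cycle and satisfy (W). We repeatedly use the following consequence of Definition 4:

> **(†)** An edge into $z$ is a defeat if it is heavier than every edge leaving $z$.

*Step 1: $G(\mathbf P)\subseteq\{x,y\}$.* By (†), the edges $x\to b$, $y\to c$, $b\to q$, $b\to v$, and $c\to u$ are defeats.

*Step 2: $x\notin G(\mathbf P^x)$.* Work in $\mathbf P^x$, and delete either $\{b\}$ or $\{b,v\}$. By (†), the edges $q\to x$, $y\to c$, $c\to q$, and $c\to u$ are then defeats. So is $x\to v$, if $v$ is present. Hence $y$ is the unique winner after either deletion. Since $y\to b$, the alternative $y$ has a simple claim both in $X$ and in $X-v$.

The alternatives that $x$ beats are $b,c,y,v$. Delete a set $D$ of these.

- If $b\in D$, then $q\to x$ is a defeat by (†).
- If $c\in D$ or $y\in D$, then $u\to x$ is a defeat. Indeed, a cycle in which this edge is weakest uses only edges of weight at least 24. The only such edge into $u$ is $c\to u$, and the only such edge into $c$ is $y\to c$.

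Thus $x$ has no claim in $X-v$, so (W) gives $x\notin G(X-v)$. This rules out the remaining possibility $D=\{v\}$. Therefore $x$ has no claim in $X$, and (W) gives $x\notin G(\mathbf P^x)$.

*Step 3: $y\notin G(\mathbf P^y)$.* Work in $\mathbf P^y$, and delete either $\{c\}$ or $\{c,u\}$. By (†), the edges $q\to y$, $x\to b$, $b\to q$, and $b\to v$ are then defeats. So is $y\to u$, if $u$ is present. Hence $x$ is the unique winner after either deletion. Since $x\to c$, the alternative $x$ has a simple claim both in $X$ and in $X-u$.

The alternatives that $y$ beats are $b,c,u$. Delete a set $D$ of these.

- If $c\in D$, then $q\to y$ is a defeat by (†).
- If $b\in D$, then $v\to y$ is a defeat, because $b\to v$ is the only edge into $v$ of weight at least 26.

Thus $y$ has no claim in $X-u$, so $y\notin G(X-u)$. Therefore $y$ has no claim in $X$, and $y\notin G(\mathbf P^y)$.

By Step 1, $x$ or $y$ wins in $\mathbf P$. By Steps 2 and 3, that alternative loses after being lifted. So $G$ is not monotonic. ∎

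Theorems 5, 17, and 18 give an exact contrast under Holliday and Pacuit's original axiom. On uniquely weighted profiles with at most 7 alternatives, there is a monotonic, single-winner method satisfying that axiom, but no monotonic refinement of Split Cycle satisfies it.

## 6 Conclusion and Future Directions

The failure of monotonicity in Stable Voting is shared by every refinement of Split Cycle that is stable with tiebreaking, so no other way of breaking Split Cycle's ties can repair it. Once that commitment is dropped, group stability is compatible with monotonicity, anonymity, neutrality, and decisiveness for every number of alternatives. Appendix A shows that MSV also satisfies several other standard criteria.

Two questions remain. The first is whether some anonymous, neutral, quasi-resolute, monotonic method satisfies *simple* stability with tiebreaking beyond 9 alternatives. We make no such claim for MSV. The proof of Theorem 17 sharply constrains any violation, which may help a SAT search of the kind developed by Holliday et al. (2025).

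The second question concerns computation. Definition 8 computes MSV from the margins in $2^{|X|}\,\mathrm{poly}(|X|)$ comparisons, and we do not know its exact complexity. Appendix B shows that part of the stability guarantee can be kept in polynomial time.

## Appendix A: Further Properties of MSV

A nonempty set $S\subseteq X$ is *dominant* if each of its members beats each nonmember. An alternative $y$ *covers* $x$ if $y$ beats $x$ and everything that $x$ beats.

**Proposition 19.**

1. If $S$ is dominant, then $\mathrm{MSV}(X)=\mathrm{MSV}(S)$. In particular, MSV satisfies the Smith, Condorcet winner, and Condorcet loser criteria.
2. No covered alternative wins. In particular, no Pareto-dominated alternative wins.
3. In a uniquely weighted profile with $n\geq2$ alternatives, the winner loses when all ballots are reversed.

*Proof.* For part 1, a set supporting $x$ in $S$ also supports $x$ in $X$. Conversely, let $Z$ support $x$ in $X$. Then $Z$ meets $S$, since otherwise $x\notin S$ would beat the members of $S$. If $Z\not\subseteq S$, then any set supporting a finalist of $Z\cap S$ also supports it in $Z$, contradicting that $Z$ is basic. So $Z\subseteq S$. Thus $X$ and $S$ have the same supporting sets, and Lemma 10.1 and Proposition 12.1 apply.

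For part 2, suppose $y$ covers $x$ and $Z$ supports $x$. Then $y\in Z$ and $N(y,Z)\subsetneq N(x,Z)$, so $x$ is not a leader of $Z$. This is a contradiction. Pareto dominance implies covering.

For part 3, suppose $x$ wins in both profiles, with supporting sets $Z$ and $Z'$. Let $x$ have $k$ losses in the original profile. A leader has at most the average number of losses, so
$$k\le\frac{|Z|-1}{2}\qquad\text{and}\qquad n-1-k\le\frac{|Z'|-1}{2}.$$
Hence $Z=Z'=X$ and $k=(n-1)/2$. Every alternative therefore has exactly $k$ losses in each profile. As the leader, $x$ must then be the loser of the closest match in both profiles, which is impossible. ∎

By part 1, if some proper subset is dominant, the winner has a simple claim, obtained by deleting an alternative outside that subset. So Theorem 17 extends to all uniquely weighted profiles whose smallest dominant set has at most 9 members.

## Appendix B: A Polynomial-Time Relaxation

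Say that $Z\subseteq Y$ *weakly supports* $x$ in $Y$ if $x$ is a leader of $Z$ and beats every member of $Y\setminus Z$. Let $\Psi(Y)$ be the set of weakly supported alternatives, and define
$$H(Y)=\{x\in\Psi(Y)\mid\text{no member of }\Psi(Y-x)\text{ beats }x\}.$$

**Proposition 20.** The method $H$ is anonymous, neutral, quasi-resolute, monotonic, and computable in polynomial time. In a uniquely weighted profile, if $a$ has a claim for $H$, then the winner is either $a$ or an alternative that beats $a$.

*Proof.* Anonymity and neutrality are immediate. The set $\Psi(Y)$ contains the leaders of $Y$, so it is nonempty. The proofs of Lemma 11 and Proposition 12 do not use that supporting sets are basic, so they apply to weak support, $\Psi$, and $H$. This gives nonemptiness and quasi-resoluteness. It also gives the last assertion, since every claimant for $H$ belongs to $\Psi(X)$.

By Lemma 7.2, lifting $x$ preserves weak support for $x$. The proof of Proposition 15 then shows that $H$ is monotonic.

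To decide whether $x\in\Psi(Y)$, accept if $x$ is a leader of $Y$. Otherwise choose a leader $z$. By Lemma 11, every set weakly supporting $x$ omits $z$. Hence $x\in\Psi(Y)$ iff $x\to z$ and $x\in\Psi(Y-z)$. This recursion has at most $|Y|$ steps, each taking polynomial time. ∎

Unlike Theorem 5, this proposition does not guarantee that the alternative displacing $a$ has a claim of its own.

## References

Debord, B. 1987. Caractérisation des matrices des préférences nettes et méthodes d'agrégation associées. *Mathématiques et sciences humaines*, 97: 5–17.

Dickey, E.; Psomas, A.; and Terzoglou, A. 2026. Stable Voting is PSPACE-Complete. arXiv:2607.14366.

Holliday, W. H. 2025. Axiomatizations of a simple Condorcet voting method for Final Four and Final Five elections. arXiv:2508.17095.

Holliday, W. H.; Mossé, M.; Norman, C.; Pacuit, E.; and Wang, C. 2025. Stable Voting and the Splitting of Cycles. arXiv:2512.00616.

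Holliday, W. H.; Norman, C.; Pacuit, E.; and Zahedian, S. 2024. Impossibility theorems involving weakenings of expansion consistency and resoluteness in voting. In *Mathematical Analyses of Decisions, Voting and Games*, Contemporary Mathematics 795. American Mathematical Society.

Holliday, W. H.; and Pacuit, E. 2023a. Split Cycle: a new Condorcet-consistent voting method independent of clones and immune to spoilers. *Public Choice*, 197: 1–62.

Holliday, W. H.; and Pacuit, E. 2023b. Stable Voting. *Constitutional Political Economy*, 34: 421–433. Extended version: arXiv:2108.00542.

Holliday, W. H.; and Pacuit, E. 2024. An extension of May's Theorem to three alternatives: axiomatizing Minimax voting. arXiv:2312.14256.

Horan, S.; and Sprumont, Y. 2022. Two-stage majoritarian choice. *Theoretical Economics*, 17: 521–537.

Schulze, M. 2011. A new monotonic, clone-independent, reversal symmetric, and Condorcet-consistent single-winner election method. *Social Choice and Welfare*, 36: 267–303.

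Tideman, T. N. 1987. Independence of clones as a criterion for voting rules. *Social Choice and Welfare*, 4: 185–206.
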